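\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\col}{col}

\title{Toric Toggling in Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, Joseph, Macauley, and McDonough classified the orbits obtained by toggling independent sets of a cycle graph in the order $1,\dots,n$, and they found the possible periods of the sum vectors of these orbits. We extend both theorems to every toggle order. The classification holds for a larger family of abelian Cayley graphs. This family includes all powers of cycles, toggled in any order that locally respects the cyclic order, and every orbit in it has at most $n^2$ elements. We also find the asymptotic distribution of the period of the sum vector, answering a question of the same authors. Finally, we show that on higher powers of cycles the restriction on the order cannot be dropped: without it, orbits can be superpolynomially long.
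\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A motivating example}

To \emph{toggle} a vertex in an independent set of a graph, remove it if it is present, and add it if it and all of its neighbors are absent. Toggling every vertex once, in a fixed order, gives a permutation of the independent sets called a \emph{Coxeter element}. Take the cycle $\calc_8$ and the order $1,3,5,7,2,4,6,8$. One orbit is
\begin{equation}\label{eq:example}
\{1\}\to\{3,5,7\}\to\{1,4,6\}\to\{2,8\}\to\{5\}\to\{1,3,7\}\to\{2,5,8\}\to\{4,6\}\to\{1\}.
\end{equation}
Its \emph{sum vector}, which counts the appearances of each vertex, is $(3,2,2,2,3,2,2,2)$. As a cyclic word, this has period $4$.

Such a period is impossible for the order $1,\dots,n$. Defant, Joseph, Macauley, and McDonough \cite{DJMM} encoded the orbits for that order by pairs of cyclic binary words. They deduced that, for $n\ge4$, the periods of sum vectors are exactly the odd divisors $\lambda$ of $n$ with $n\ge4\lambda$. The orbit \eqref{eq:example} violates both the parity condition and the inequality. Nevertheless, it too is encoded by two cyclic words, as is every orbit of every Coxeter element on a cycle.

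Our results apply to more than cycles. For $n>2d$, let $\calc_n^d$ be the graph on $\zz_n$ joining vertices at cyclic distance at most $d$. Call a toggle order \emph{coiled} if, for every $x$, the vertices $x,x+1,\dots,x+d$ appear in it as a rotation of this list. Its \emph{winding number} $w$ is the number of $x\in\zz_n$ such that $x+1$ is toggled before $x$. When $d=1$, every order is coiled. The setting of \cite{DJMM} has $d=w=1$, and \eqref{eq:example} has $w=4$.

In Section~\ref{sec:plane}, we lift orbits to subsets of $\zz^2$ and prove that each such subset is the sum of two lattice paths. This works for a family of Cayley graphs that we call \emph{box graphs}, and it covers every coiled order on every $\calc_n^d$. Section~\ref{sec:class} contains our main result, Theorem~\ref{thm:main}, which classifies the orbits, gives their number and sizes, and identifies their torsors. Section~\ref{sec:sum} concerns sum vectors. We list their periods for every Coxeter element on every cycle (Theorem~\ref{thm:periods}); the answer has a sporadic exception at $n=18$. For every fixed $d$, we then find the asymptotic distribution of the period (Theorem~\ref{thm:law}). In Section~\ref{sec:long}, we show that the classification does not extend to all orders on $\calc_n^d$ for any $d\ge2$ (Theorem~\ref{thm:long}). Section~\ref{sec:end} records what remains open.

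\subsection{Why change the order and the graph?}

Joseph and Roby \cite{JR} analyzed toggling on a path by following \emph{snakes} of $1$s through the table of an orbit, and Hanaoka and Sadahiro \cite{HS} carried snakes over to powers of paths. On a path, all Coxeter elements are conjugate, so one order suffices. On a cycle, the Coxeter elements of the underlying Coxeter group form $n-1$ conjugacy classes \cite{DMR}, indexed by the winding number, and \cite{DJMM} treats one of them. The successor and co-successor functions, the parallelogram lemma, slithers, and the snake and ouroboros groups all come from that paper, and we keep its terminology. Its authors ask for the relative frequencies of the sum vector periods \cite[Section~5]{DJMM} and for other graphs whose orbits carry torsors \cite[Section~6]{DJMM}. They also announce, without details, torsors for distance-$2$ cycle graphs.

The odd-even order on an even cycle is known in physics as the Floquet-PXP automaton, or rule 201. Iadecola and Vijay \cite{IV} described its quasiparticles and proposed longer-range versions. Wilkinson, Klobas, Prosen, and Garrahan \cite{WKPG} constructed its stationary states and counted the configurations with given numbers of quasiparticles. Theorem~\ref{thm:main} refines that count to individual orbits.

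On a circulant graph, toggling in the order $1,\dots,n$ runs the recurrence for the losing positions of a subtraction game. Quadratic periods in such games appear in the work of Alth\"ofer and B\"ultermann \cite{AB}, and Mikl\'os and Post \cite{MP} studied arbitrary initial conditions.

\section{Dynamics and actions on the plane}\label{sec:plane}

\subsection{Box graphs and scrolls}

Fix positive integers $a,b,k,w$, and put
\[
R=\{0,\dots,a\}\times\{0,\dots,b\},\qquad \bt=(a,b),\qquad \bh=(k,-w),\qquad n=bk+aw.
\]
The group $\zz^2/\langle\bt,\bh\rangle$ has order $n$, and we write $\bar p$ for the class of $p$. The \emph{box graph} is the graph on this group joining $\bar p$ to $\bar p-\bar r$ for all $r\in R\setminus\{0,\bt\}$. This relation is symmetric because $\bt-R=R$.

A \emph{clock} is a function $\Theta\colon\zz^2\to\zz$, strictly increasing in each coordinate, such that
\[
\Theta(p+\bh)=\Theta(p)\qquad\text{and}\qquad\Theta(p+\bt)=\Theta(p)+n.
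\]
Reducing a clock modulo $n$ gives each vertex a residue in $\{1,\dots,n\}$, and adjacent vertices get different residues. Toggling in order of increasing residue therefore defines a Coxeter element $\gamma$, however ties are broken.

One clock is $\Theta(x,y)=wx+ky$. If $\gcd(k,w)=1$, it identifies the box graph with the circulant on $\zz_n$ having differences $iw+jk$ for $(i,j)\in R\setminus\{0,\bt\}$, toggled in the order $1,\dots,n$. Our main example is the following.

\begin{lemma}\label{lem:coiled}
A coiled order on $\calc_n^d$ with winding number $w$ comes from a clock with $(a,b,k)=(d,1,n-dw)$. The point $(x,y)$ represents the vertex $\col(x,y):=x-dy$ modulo $n$.
\end{lemma}

\begin{proof}
Choose $\theta\colon\zz\to\zz$ so that $\theta(x)$ is congruent modulo $n$ to the position of $x$ in the order and $0<\theta(x+1)-\theta(x)<n$. Then $\theta(x+n)=\theta(x)+wn$, so $w\ge1$. Being coiled means that $\theta(x+d)-\theta(x)<n$ for all $x$. Summing this over $1\le x\le n$ gives $dw<n$, so $k\ge1$. The map $\col$ has kernel $\zz\bt$, sends $\bh$ to $n$, and sends $R\setminus\{0,\bt\}$ to $\{\pm1,\dots,\pm d\}$. The required clock is $\Theta(x,y)=\theta(x-dy)+ny$.
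\end{proof}

Fix a clock and its Coxeter element $\gamma$. The \emph{universal scroll} of an independent set $I$, which we identify with its set of live entries, is
\[
X(I)=\bigcup_{t\in\zz}\big\{p\in\zz^2 : tn<\Theta(p)\le(t+1)n,\ \bar p\in\gamma^t(I)\big\}.
\]

\begin{definition}
A set $X\subseteq\zz^2$ is a \emph{kernel} if no two distinct points of $X$ differ by an element of $R$, and every translate of $R$ meets $X$.
\end{definition}

Since $-R$ is a translate of $R$, the negative of a kernel is a kernel, and $X$ is a kernel exactly when
\begin{equation}\label{eq:nor}
p\in X\iff p-r\notin X\text{ for all }r\in R\setminus\{0\}.
\end{equation}

\begin{lemma}\label{lem:scroll}
The map $I\mapsto X(I)$ is a bijection from independent sets to kernels invariant under translation by $\bh$. It satisfies $X(\gamma(I))=X(I)-\bt$.
\end{lemma}

\begin{proof}
The last identity follows from the definition. Think of $\bar p$ as being toggled at time $\Theta(p)$, so that $p$ records its state just after that time. For $r\in R\setminus\{0\}$, we have $\Theta(p)-n\le\Theta(p-r)<\Theta(p)$. Thus the points $p-r$ record the states of $\bar p$ and its neighbors just before the toggle. A vertex is present after being toggled exactly when it and its neighbors were all absent before. This is \eqref{eq:nor}.

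Conversely, let $X$ be an $\bh$-invariant kernel. The slab $0<\Theta\le n$ contains one $\bh$-orbit of representatives of each vertex, so the points of $X$ in it define a vertex set $I$. If $p,p'$ in the slab represent adjacent vertices and $\Theta(p')<\Theta(p)$, then $p'\equiv p-r$ modulo $\bh$ for some $r\in R\setminus\{0,\bt\}$. Hence $I$ is independent. Finally, \eqref{eq:nor} determines a kernel above the slab from its restriction to the slab, and the same rule for $-X$ determines it below. So $X=X(I)$.
\end{proof}

\subsection{Successors and parallelograms}

Let $X$ be a kernel and $p\in X$. The box $p+(1,0)+R$ meets $X$. It can do so only in its last column, since the other columns lie in $p+R$, and it can do so only once there. Hence there is a unique point
\[
s(p)=p+(a+1,u)\in X\quad\text{with } 0\le u\le b,
\]
the \emph{successor} of $p$. In the same way, there is a unique \emph{co-successor}
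\[
c(p)=p+(v,b+1)\in X\quad\text{with } 0\le v\le a.
\]
Applying this argument to $-X$ shows that $s$ and $c$ are bijections.

\begin{lemma}[Parallelogram lemma]\label{lem:par}
For all $p\in X$, we have $s(c(p))=c(s(p))=s(p)+c(p)-p$.
\end{lemma}

\begin{proof}
Translate so that $p=0$, and write $s(p)=(a+1,u)$ and $c(p)=(v,b+1)$. Some $(x,y)\in X$ satisfies $v<x\le v+a+1$ and $u<y\le u+b+1$. This point differs from $p$, $s(p)$, and $c(p)$, so it lies in none of $R$, $s(p)+R$, and $c(p)+R$. Avoiding the first box means that $x>a$ or $y>b$. If $x>a$, avoiding the second forces $y=u+b+1$. If $y>b$, avoiding the third forces $x=v+a+1$. So both equalities hold, and $s(p)+c(p)\in X$. By definition, this point is both $s(c(p))$ and $c(s(p))$.
\end{proof}

Given bi-infinite sequences $u_i\in\{0,\dots,b\}$ and $v_j\in\{0,\dots,a\}$, define two lattice paths by
\[
P_0=Q_0=0,\qquad P_{i+1}=P_i+(a+1,u_i),\qquad Q_{j+1}=Q_j+(v_j,b+1).
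\]

\begin{theorem}\label{thm:kernel}
The kernels containing a point $p$ are exactly the sets $\{p+P_i+Q_j: i,j\in\zz\}$. The listed points are distinct, and $s^ic^j(p)=p+P_i+Q_j$. In particular, the kernel and $p$ determine both sequences, and every kernel is a torsor for $\langle s,c\rangle\cong\zz^2$.
\end{theorem}

\begin{proof}
Take $p=0$. We first show that any two sequences give a kernel. Let $(x,y)$ be the difference of two listed points whose indices differ by $(i,j)\ne(0,0)$. If $i,j\ge0$, then $x>a$ or $y>b$. If $i,j\le0$, then $x<0$ or $y<0$. If $i>0>j$, then
\[
x\ge(a+1)i-a|j|\qquad\text{and}\qquad y\le bi-(b+1)|j|,
\]
so $y\ge0$ forces $i>|j|$ and hence $x>a$. The case $j>0>i$ is symmetric. Thus $(x,y)\notin R$, and in particular the points are distinct.

Now let $(x,y)\in\zz^2$ be arbitrary. For each $j$, exactly one $i=\phi(j)$ puts the first coordinate of $(x,y)-P_i-Q_j$ in $[0,a]$. For each $i$, exactly one $j=\psi(i)$ puts the second coordinate in $[0,b]$. Both functions are nonincreasing, with $|\phi(j)|\le\frac a{a+1}|j|+O(1)$ and $|\psi(i)|\le\frac b{b+1}|i|+O(1)$. So $\psi\circ\phi$ is a nondecreasing self-map of a large finite interval of integers, and it has a fixed point. Hence $(x,y)-R$ contains a listed point. The set is therefore a kernel, and $s$ and $c$ act on it by raising the indices.

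Conversely, let $X$ be a kernel containing $0$, and set $P_i=s^i(0)$ and $Q_j=c^j(0)$. Lemma~\ref{lem:par} gives $s^ic^j(0)=P_i+Q_j$. These points form a kernel contained in $X$, and by \eqref{eq:nor} no kernel properly contains another.
\end{proof}

\section{Characterization and enumeration of orbits}\label{sec:class}

Write $\|U\|$ for the sum of the letters of a word $U$.

\begin{definition}\label{def:feasible}
Let $U\in\{0,\dots,b\}^\beta$ and $V\in\{0,\dots,a\}^\alpha$ be nonempty words, called the \emph{slither} and the \emph{co-slither}. The pair $(U,V)$ is \emph{feasible} if
\[
(a+1)\beta-\|V\|=k\qquad\text{and}\qquad(b+1)\alpha-\|U\|=w.
\]
\end{definition}

When $a=b=w=1$, this is the feasibility condition of \cite[Section~3]{DJMM}, with $D=S=1$ and $E=L=0$.

Put $\bu=((a+1)\beta,\|U\|)$ and $\bv=(\|V\|,(b+1)\alpha)$. Feasibility says that $\bu-\bv=\bh$. We will use three determinants:
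\begin{align*}
\Delta&=\det(\bu,\bv)=(a+1)(b+1)\alpha\beta-\|U\|\,\|V\|>0,\\
\sigma&=\det(\bu,\bt)=(a+1)b\beta-a\|U\|\ge b\beta,\\
\rho&=\det(\bt,\bv)=a(b+1)\alpha-b\|V\|\ge a\alpha.
\end{align*}
For a feasible pair, $\sigma+\rho=\det(\bh,\bt)=n$.

\begin{theorem}\label{thm:main}
Let $\gamma$ be given by a clock on a box graph. In particular, $\gamma$ may be any Coxeter element on $\calc_n$, or may come from any coiled order on $\calc_n^d$.
\begin{enumerate}
\item Universal scrolls up to translation are in bijection with feasible pairs $(U,V)$ up to rotation of each word. The sequences $(u_i)$ and $(v_j)$ of the scroll repeat $U$ and $V$.
\item Suppose that $U$ is the $e$-th power of a primitive word and $V$ is the $f$-th power of a primitive word. On the independent sets corresponding to $(U,V)$, the map $\gamma$ is conjugate to translation by $-\bt$ on the group $\zz^2/\langle\bu/e,\bv/f\rangle$. These $\Delta/(ef)$ sets form
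\[
\gcd\left(\frac{\Delta}{ef},\frac\sigma e,\frac\rho f\right)
\]
orbits of equal size. Every orbit has at most $n^2$ elements.
\item If $X$ is a corresponding universal scroll, then $X/\langle\bh\rangle$ is a torsor for the snake group $\langle s,c\mid sc=cs,\ s^\beta=c^\alpha\rangle$. If $r>0$ is a multiple of the orbit size, then the set $X/\langle\bh,r\bt\rangle$ of live entries in the $r$-row orbit table is a torsor for the ouroboros group, obtained by adding the relation $s^{r\rho\beta/\Delta}c^{r\sigma\alpha/\Delta}=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
A translation preserving a kernel commutes with $s$ and $c$. By Theorem~\ref{thm:kernel}, it therefore acts as $s^ic^j$ for a unique pair $(i,j)$, and the two sequences are invariant under shifting by $i$ and $j$, respectively. Conversely, whenever the sequences have these invariances, $s^ic^j$ is translation by $P_i+Q_j$.

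Suppose translation by $\bh$ acts as $s^\beta c^{-\alpha}$, so that $(k,-w)=P_\beta+Q_{-\alpha}$. The first coordinate rules out $\beta\le0\le\alpha$, and the second rules out $\alpha\le0\le\beta$. If both numbers were negative, then $0<k\le a|\alpha|-(a+1)|\beta|$ and $0<w\le b|\beta|-(b+1)|\alpha|$, which are incompatible. Thus $\alpha,\beta>0$, and the pair $(u_0\cdots u_{\beta-1},\,v_0\cdots v_{\alpha-1})$ is feasible. Conversely, repeating a feasible pair gives a kernel on which $s^\beta c^{-\alpha}$ is translation by $\bu-\bv=\bh$. Moving the base point rotates the two words independently. With Lemma~\ref{lem:scroll}, this proves (1).

By the first paragraph, the translations preserving $X$ form the lattice $\Lambda=\langle\bu/e,\bv/f\rangle$. So the translates of $X$ are indexed by $\zz^2/\Lambda$, and $\gamma$ subtracts $\bt$. The number of orbits is the index of $\Lambda+\zz\bt$ in $\zz^2$, which is the gcd of the $2\times2$ minors of its three generators. Moreover,
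\[
\Delta\le(a+1)(b+1)\alpha\beta\le4ab\alpha\beta\le4\rho\sigma\le n^2.
\]
This proves (2). For (3), we divide the torsor of Theorem~\ref{thm:kernel} by the translations $\bh$ and $r\bt$. The first is $s^\beta c^{-\alpha}$. The second is $s^{r\rho\beta/\Delta}c^{r\sigma\alpha/\Delta}$, since $\Delta\bt=\rho\bu+\sigma\bv$ by Cramer's rule.
\end{proof}

\begin{example}
The orbit \eqref{eq:example} has $a=b=1$, $k=w=4$, and $U=V=110$. Here $\Delta=32$ and $\sigma=\rho=4$, so this pair accounts for four orbits of size $8$. For $\calc_7^2$ in the order $1,\dots,7$, the feasible pairs up to rotation are $(10,1)$ and $(111,22)$. They give one orbit of size $11$ and one of size $4$, which exhaust the $15$ independent sets.
\end{example}

\section{Periods of sum vectors}\label{sec:sum}

\subsection{A factorization}

In this section, we fix a coiled order on $\calc_n^d$ and put $m=d+1$. Thus $(a,b,k)=(d,1,n-dw)$, and a feasible pair satisfies
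\begin{equation}\label{eq:sigma}
\|U\|=2\alpha-w,\qquad\|V\|=m\beta-k,\qquad\sigma=m\beta-2d\alpha+dw.
\end{equation}
A slither letter $u$ changes $\col$ by $m-du$, and a co-slither letter $v$ changes it by $v-2d$. Hence $\col(\bu)=\sigma$ and $\col(\bv)=-\rho$. Define
\[
g=\gcd(\sigma,\rho)=\gcd(\sigma,n),\qquad A(z)=\sum_{i=0}^{\beta-1}z^{\col(P_i)},\qquad B(z)=\sum_{j=0}^{\alpha-1}z^{\col(Q_j)}.
\]

\begin{proposition}\label{prop:fourier}
The period $\lambda$ of the sum vector is the least common multiple of the orders of the $g$-th roots of unity $\zeta$ with $A(\zeta)B(\zeta)\ne0$. Consequently, $\lambda$ divides $n$, and
\begin{equation}\label{eq:necessary}
\lambda\nmid d\ \text{ if }\lambda>1,\qquad\qquad\lambda\text{ is odd if }dw\text{ is odd}.
\end{equation}
\end{proposition}

\begin{proof}
The frequency of the vertex $\col(q)$ in the orbit is the density of $X$ along $q+\zz\bt$. Work in the finite group $\zz^2/\langle\bu,\bv\rangle$. The cosets of $\langle\bt\rangle$ are the fibers of $\col$ modulo $g$, and $X$ is represented without repetition by the points $p+P_i+Q_j$ with $0\le i<\beta$ and $0\le j<\alpha$. So, up to a scalar and a rotation, the sum vector repeats the coefficients of $A(z)B(z)$ modulo $z^g-1$. Fourier inversion gives the first claim.

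Suppose $\zeta^g=\zeta^d=1\ne\zeta$. Then $\zeta^{\col(P_i)}=\zeta^i$ and $\zeta^\beta=\zeta^\sigma=1$, so $A(\zeta)=0$. This gives the first condition in \eqref{eq:necessary}. The second holds because $\sigma$ is odd when $dw$ is odd.
\end{proof}

We say that $\lambda$ \emph{occurs} if it is the period of some sum vector. By Proposition~\ref{prop:fourier}, this depends on the order only through $w$. Call a word \emph{mixed} if it contains both a $0$ and a $1$.

\begin{lemma}\label{lem:swap}
Let $\zeta$ be a root of unity with $\zeta^d\ne1$. Interchanging an adjacent $0$ and $1$ in $U$ changes exactly one term of $A(\zeta)$, by a nonzero amount. The same holds for $V$ and $B(\zeta)$.
\end{lemma}

\begin{proof}
Only the point of the path between the two steps moves. Its term is multiplied by $\zeta^{\pm d}$ in the first case and by $\zeta^{\pm1}$ in the second.
\end{proof}

\begin{lemma}\label{lem:realize}
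Suppose $(U_0^e,V_0^f)$ is feasible, where $U_0$ and $V_0$ are mixed but need not be primitive. Put $\lambda=\gcd(\sigma/e,\rho/f)$. If $\lambda=1$ or $\lambda\nmid d$, then $\lambda$ occurs.
\end{lemma}

\begin{proof}
Rearranging the letters of $U_0$ and $V_0$ preserves feasibility. The period always divides $\lambda$, because $\bu/e$ and $\bv/f$ preserve the scroll. If $\lambda>1$, let $\zeta$ have order $\lambda$. Then $A(\zeta)$ and $B(\zeta)$ are $e$ and $f$ times the corresponding sums for $U_0$ and $V_0$. By Lemma~\ref{lem:swap}, each of these sums is nonzero for some arrangement. For those arrangements, the period is $\lambda$.
\end{proof}

\subsection{All periods on a cycle}

\begin{theorem}\label{thm:periods}
Take any Coxeter element on $\calc_n$, with $n\ge3$ and winding number $w$. The period $1$ occurs. The period $2$ occurs if and only if $n$ and $w$ are even. A period $\lambda\ge3$ occurs if and only if $\lambda\mid n$, some multiple $\rho$ of $\lambda$ satisfies
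\begin{equation}\label{eq:adm}
\rho\equiv n-w\pmod 2\qquad\text{and}\qquad w+3\le2\rho\le n+w-3,
\end{equation}
and $(n,w,\lambda)$ is neither $(18,8,3)$ nor $(18,10,3)$.
\end{theorem}

For $w=1$, this recovers the theorem of \cite[Section~5]{DJMM}.

\begin{proof}
Reflecting the cycle replaces $w$ by $n-w$, and \eqref{eq:adm} is preserved if we also replace $\rho$ by $n-\rho$. So assume $w\le n/2$.

Every feasible pair has $0<\rho<n$ and $\rho=n-w+2(\alpha-\beta)\equiv n-w\pmod2$. Fix such a value of $\rho$. Feasibility then says that $V$ has $2\alpha-\rho$ ones and $\rho-\alpha$ zeros, while $U$ has $2\alpha-w$ ones and $(n+w-\rho-2\alpha)/2$ zeros. Thus a feasible pair exists exactly when $2\alpha$ lies in
\[
J=\big[\max(\rho,w),\ \min(2\rho,n+w-\rho)\big],
\]
and both words are mixed exactly when $2\alpha$ is interior to $J$. The right endpoint of $J$ is even, and its length is
\[
\min(\rho,\ n-\rho,\ 2\rho-w,\ n+w-2\rho).
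\]
For a constant word, the sum $A(\zeta)$ or $B(\zeta)$ is geometric. It vanishes at every $g$-th root of unity $\zeta\ne\pm1$, and at every $\zeta\ne1$ if the word consists of ones.

\emph{Periods $1$ and $2$.} If $n$ is even, then $\rho=\alpha=w$ gives $V=1^w$ and period $1$. If $n$ is odd, one of $\rho=(n\pm1)/2$ has the correct parity. Then $J$ is nonempty and $g=1$. Period $2$ requires $\rho$ and $n$ to be even, and hence $w$ too. In that case $U=0^{k/2}$ and $V=0^{w/2}$ achieve it.

\emph{Necessity for $\lambda\ge3$.} Some $g$-th root of unity $\zeta\ne\pm1$ has $A(\zeta)B(\zeta)\ne0$, so both words are mixed. Therefore $w<2\alpha\le2\rho-2$ and $\rho<2\alpha\le n+w-\rho-2$, which gives \eqref{eq:adm}. For $(18,8,3)$, the only possibility is $\rho=6$, $\alpha=5$, $\beta=7$. But then $g=6$ and $A(-1)B(-1)$ is an odd integer, so the period is even.

\emph{Two constructions.} Now let $\lambda\ge3$ divide $n$, and suppose some multiple $\rho_0$ of $\lambda$ satisfies \eqref{eq:adm}. Put $\varepsilon=2$ if $\lambda$ is odd while $n$ and $w$ are even, and put $\varepsilon=1$ otherwise. Let $L=\varepsilon\lambda$ and $K=n/L$. Since $L\mid\rho_0$, we have $K\ge2$. We claim that $\lambda$ occurs if some $\rho\equiv n-w\pmod2$ has either of the following forms.
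\begin{enumerate}
\item[(A)] $\rho=jL$, where $\gcd(j,K)=1$ and $w+3\varepsilon\le2\rho\le n+w-3\varepsilon$.
\item[(B)] $\rho=f\lambda$, where $w\le\rho$ and $2\rho+f\eta<n+w$. Here $\eta\in\{1,2\}$ has the parity of $\lambda$.
\end{enumerate}
In (A), the length of $J$ is at least $3\varepsilon$. If $\varepsilon=1$, there is an even interior point, and Lemma~\ref{lem:realize} applies with $e=f=1$. If $\varepsilon=2$, there are two consecutive choices of $\alpha$, so we may make either $\alpha$ or $\beta$ even. Since $\|U\|$ and $\|V\|$ are even, we may then take the corresponding word to be a square. Make $V$ a square if $j$ is odd. Otherwise $K-j$ is odd, and we make $U$ a square. In each case the gcd in Lemma~\ref{lem:realize} is $\lambda$. In (B), the number $2\alpha=\rho+f\eta$ is interior to $J$, and the lemma applies with $V=(1^\eta0^{(\lambda-\eta)/2})^f$.

\emph{Odd $n$.} Here $\varepsilon=1$. If $K\le7$, then $K$ is prime and $\rho_0$ satisfies (A). Let $K\ge9$. If $w\ge\lambda+3$, use (A) with whichever of $j=(K\pm1)/2$ has the correct parity. If $w\le\lambda+2$, use (A) with $j=2$ for odd $w$ and $j=1$ for even $w$. This fails only for $(w,\lambda)=(4,3)$, where (B) holds with $f=3$.

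\emph{Even $n$.} If $w$ is even, so is $L$. If $w$ is odd, then $\rho_0$ and $L$ are odd and $K$ is even. Either way, $jL$ has the correct parity whenever $\gcd(j,K)=1$.

Suppose $K\notin\{2,3,4,6\}$. Let $\delta$ be $1$, $2$, or $4$ according as $K$ is odd, $K\equiv0\pmod4$, or $K\equiv2\pmod4$. Then $j=(K-\delta)/2$ is coprime to $K$, and $\delta+1\le K/2$. Hence $n/2+L\le2jL\le n-L$, and (A) holds.

If $K\le3$ and $\varepsilon=1$, or if $K=4$ and $w$ is odd, then $\rho_0$ satisfies (A). If $K=\varepsilon=2$, then $\rho_0=n/2$ forces $w\ge3$, and (B) holds with $f=2$. In all remaining cases $K\ge3$, so (A) holds with $j=1$ unless
\[
w>\varepsilon(2\lambda-3).
\]
Assume this inequality. If $K=3$ and $\varepsilon=2$, parity gives $4\lambda-4\le w\le3\lambda-1$, which is the excluded triple $(18,8,3)$. Otherwise $K=6$, or $K=4$ with $w$ even. Then $\rho=n/2$ has the correct parity, and it satisfies (B) provided $K\varepsilon\eta/2<w$. For odd $\lambda$ this is true because $w>3\varepsilon$. For even $\lambda$ it reads $K<w$, which fails only for $(n,w,\lambda)=(24,6,4)$. There we apply Lemma~\ref{lem:realize} with $\rho=8$ and $V=(110)^2$.
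\end{proof}

\subsection{Frequencies of periods}

We return to arbitrary $d$. Implied constants in this subsection depend only on $d$. Put $\nu=\gcd(m,2)=\gcd(m,2d)$, so that $\sigma\equiv dw\pmod\nu$ by \eqref{eq:sigma}.

\begin{theorem}\label{thm:law}
Fix $d\ge1$ and take a coiled order on $\calc_n^d$ with winding number $w$. Let $\lambda$ be the sum vector period of the orbit of a uniformly random independent set. Let $\xi$ be uniform among the integers in $[1,2n]$ congruent to $dw$ modulo $\nu$, and put
\[
\lambda^*=\begin{cases}1&\text{if }\gcd(\xi,n)\mid d,\\ \gcd(\xi,n)&\text{otherwise.}\end{cases}
\]
The total variation distance between $\lambda$ and $\lambda^*$ is at most $n^{-1/2+o(1)}$, uniformly in the order.
\end{theorem}

\begin{proof}
\emph{The law of the words.} Choose uniformly random rotations $U$ and $V$ of the two cyclic words of the random set. By Theorem~\ref{thm:main}, a pair of cyclic words accounts for $\Delta/(ef)$ sets and $\alpha\beta/(ef)$ pairs of words. So each feasible pair has probability proportional to $\kappa=\Delta/(\alpha\beta)$. This number depends only on $(\alpha,\beta)$ and lies in $[d+2,2d+2]$.

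Let $\chi\in(0,1)$ solve $\chi+\chi^m=1$. Then also
\[
\chi^d+\dots+\chi^{2d}=\chi^d\,\frac{1-\chi^m}{1-\chi}=1.
\]
We may therefore consider independent random letters with $\Pr(u)=\chi^{m-du}$ and $\Pr(v)=\chi^{2d-v}$. Given the lengths, every feasible pair has the same probability $\chi^{\sigma+\rho}=\chi^n$ in this model. Let $F_N$ and $G_N$ be the mass functions of sums of $N$ letters of the two kinds. By \eqref{eq:sigma}, the law of $(\alpha,\beta)$ is proportional to
\[
W(\alpha,\beta)=\kappa\,F_\beta(2\alpha-w)\,G_\alpha(m\beta-k),
\]
which is supported on $1\le\alpha,\beta\le n$.

Let $\bar u\in(0,1)$ and $\bar v\in(0,d)$ be the means of the letters. The two required sums equal their means at the real point
\begin{equation}\label{eq:center}
(\alpha_*,\beta_*)=\frac{(mw+\bar uk,\ 2k+\bar vw)}{2m-\bar u\bar v}.
\end{equation}
Both coordinates are of order $n$, since $n=k+dw$. By the local central limit theorem, $W\gg1/n$ within distance $\sqrt n$ of this point. Thus $\sum W\gg1$. Let $\mathcal B$ be the disk of radius $\sqrt n\log n$ about the same point. Outside $\mathcal B$, one of the sums deviates from its mean by $\gg\sqrt n\log n$. By Hoeffding's inequality, the total weight there is smaller than any power of $n$.

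\emph{The law of $g$.} Each letter takes the values $0$ and $1$ with positive probability. Its characteristic function $\phi$ therefore satisfies $|\phi(t)|\le e^{-c_0t^2}$ and $|\phi(t)-1|\ll|t|$ on $[-\pi,\pi]$, for some $c_0>0$. Fourier inversion shows that $F_N$ and $G_N$ are $O(N^{-1/2})$, and that they change by $O(1/N)$ when $N$ or the argument changes by $1$. Near $\mathcal B$, a bounded shift of $(\alpha,\beta)$ changes $\kappa$ by $O(1/n)$, and so it changes $W$ by $O(n^{-3/2})$. By \eqref{eq:sigma}, some bounded shift increases $\sigma$ by $\nu$. Summing over $\mathcal B$, we get
\[
\delta:=\sum_j\big|\Pr(\sigma=j+\nu)-\Pr(\sigma=j)\big|\ll n^{-1/2}\log^2n.
\]
Let $q\mid n$, and split $dw+\nu\zz$ into classes modulo $\lcm(q,\nu)$. By telescoping, the probabilities that $\sigma$ lies in any two of these classes differ by at most $\delta$. For $\xi$ they are equal. So $|\Pr(q\mid\sigma)-\Pr(q\mid\xi)|\le\delta$. Since $n$ has $n^{o(1)}$ divisors, M\"obius inversion shows that $g=\gcd(\sigma,n)$ and $\gcd(\xi,n)$ are within $n^{-1/2+o(1)}$ in total variation.

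\emph{From $g$ to $\lambda$.} If $g\mid d$, then $\lambda=1$ by \eqref{eq:necessary}. Otherwise, let $\zeta=e^{2\pi i/g}$. We have $\lambda=g$ unless $A(\zeta)B(\zeta)=0$.

Cut each word into consecutive blocks of two letters, with perhaps one letter left over. For $(\alpha,\beta)\in\mathcal B$ and independent letters, each word has $\gg n$ blocks equal to $01$ or $10$, except with exponentially small probability. The same is true under the actual law, because $\sum W\gg1$, $\kappa$ is bounded, and there are at most $n^2$ pairs of lengths. Now condition on everything except the order within these blocks. This fixes $g$, and the orders are independent and uniform. By Lemma~\ref{lem:swap}, each of $A(\zeta)$ and $B(\zeta)$ is a constant plus a randomly signed sum of $M\gg n$ nonzero complex numbers. Erd\H{o}s \cite{E} proved that a randomly signed sum of $M$ nonzero reals takes any given value with probability at most $2^{-M}\binom M{\lfloor M/2\rfloor}$. Projecting to a generic real line, we conclude that $A(\zeta)B(\zeta)=0$ with probability $O(n^{-1/2})$.
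\end{proof}

For $d=w=1$, we obtain an asymptotic answer to the frequency question of \cite{DJMM}.

\begin{corollary}
Toggle $\calc_n$ in the order $1,\dots,n$, and let $n'$ be the odd part of $n$. For each $\lambda\mid n'$, the proportion of independent sets whose orbit has sum vector period $\lambda$ differs from $\varphi(n'/\lambda)/n'$ by at most $n^{-1/2+o(1)}$, where $\varphi$ is Euler's function.
\end{corollary}

The point \eqref{eq:center} also lets us identify the periods that occur for any $d$, apart from those comparable to $n$.

\begin{proposition}\label{prop:alld}
For each $d$, there is a constant $K_0$ with the following property. If $n=K\lambda$ for an integer $K\ge K_0$, then $\lambda$ occurs for a coiled order on $\calc_n^d$ if and only if \eqref{eq:necessary} holds.
\end{proposition}

\begin{proof}
Assume \eqref{eq:necessary}. There is a constant $c_1>0$ such that, within distance $c_1n$ of $(\alpha_*,\beta_*)$, the ratios $(2\alpha-w)/\beta$ and $(m\beta-k)/\alpha$ stay in fixed compact subintervals of $(0,1)$ and $(0,d)$. For large $n$, every integer point in this range gives the lengths of a feasible pair of mixed words. The points within half that distance realize all $\sigma\equiv dw\pmod\nu$ in an interval of length $\gg n$.

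Let $e=2$ if $d\lambda$ is odd and $w$ is even, and let $e=1$ otherwise. Then $ej\lambda\equiv dw\pmod\nu$ for every odd $j$. By inclusion-exclusion, an interval of length $\ell$ contains $\ell\varphi(2K)/(2K)$ integers coprime to $2K$, with error at most the number of divisors of $2K$. For large $K$, we can therefore arrange that $\sigma=ej\lambda$ with $\gcd(j,2K)=1$. If $e=2$, then shifting $(\alpha,\beta)$ by $(m/2,d)$ preserves $\sigma$ and changes the parity of $\beta$. We may thus assume that $\beta$ and $\|U\|$ are both even, and take $U$ to be a square. Since $\gcd(\sigma/e,\rho)=\lambda$, Lemma~\ref{lem:realize} applies.
\end{proof}

\section{Dynamics beyond coiled orders}\label{sec:long}

Theorem~\ref{thm:main} covers all orders when $d=1$, and one would like the same for every $d$. This is impossible: even a polynomial bound on orbit sizes fails. We will divide the cycle into compartments that run independently with different periods. That device is standard in the study of automata (compare \cite{DGRS,MP}). The work lies in separating the compartments using only the toggle order.

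Fix $d\ge2$ and $m=d+1$. Given integers $N_1,\dots,N_r\ge2$, define \emph{walls}
\[
z_0=2m,\qquad z_i=z_{i-1}+(N_i+2)m-1\quad(1\le i\le r).
\]
We will toggle in the order $1,\dots,n$, but with $z$ and $z+1$ interchanged at every wall $z$. Equivalently, after relabeling, we keep the order $1,\dots,n$ and alter the graph at each wall:
\[
\text{delete }\{z-d,z\}\text{ and }\{z+1,z+m\},\qquad\text{add }\{z-d,z+1\}\text{ and }\{z,z+m\}.
\]
Call the left endpoints $z-d$, $z$, $z+1$ of these edges \emph{special}. Vertices at distance less than $d$ remain adjacent, vertices at distance more than $m$ remain nonadjacent, and no vertex loses two edges.

We first work in the altered graph on $\zz$ instead of $\zz_n$. Say that $Y'\subseteq\zz$ \emph{follows} $Y\subseteq\zz$ if
\begin{equation}\label{eq:follow}
x\in Y'\iff x\notin Y,\text{ and $x$ has no smaller neighbor in $Y'$ and no larger neighbor in $Y$}.
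\end{equation}
A \emph{gap} of $Y$ is a pair of consecutive elements $y<y+\ell$. It starts at $y$ and has length $\ell$.

\begin{lemma}\label{lem:gaps}
Suppose $Y$ is unbounded in both directions and each of its gaps appears in the table below, where $z$ denotes a wall. Then the set $Y'$ given by the last column follows $Y$.
\[
\begin{array}{c|c|l|l}
\text{line}&\ell&\text{condition}&Y'\cap(y,y+\ell]\\\hline
1&m+2&\text{none}&\{y+1\}\\
2&m+1&y+1\notin\{z-d,z\}\text{ for all }z&\{y+1\}\\
3&m+1&y+1=z-d&\varnothing\\
4&m&y+1\text{ is not special}&\varnothing\\
5&2m+2&y+1\text{ is not special}&\{y+1,\ y+m+1\}\\
6&2m+2&y+1=z&\{y+1,\ y+m+2\}
\end{array}
\]
\end{lemma}

\begin{proof}
Elements of $Y'$ from earlier gaps are at most $y-m$, and elements of $Y$ beyond $y+\ell$ are at least $y+\ell+m$. None of these is adjacent to a vertex strictly inside the gap, so we may check each line separately.

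In lines 1 and 2, the vertices $y+1$ and $y+\ell$ are not adjacent. Every vertex between them is at distance less than $d$ from one of them, except $y+3$ in line 1 when $d=2$. That vertex is at distance $d$ from both and loses at most one edge. In lines 3 and 4, the vertex $y+\ell$ is adjacent to every interior vertex. In line 5, the larger neighbors of $y+1$ are $y+2,\dots,y+m$, and the rest of the gap behaves as in line 1. In line 6, they are $y+2,\dots,y+m+1$, and the rest behaves as in line 2.
\end{proof}

\begin{theorem}\label{thm:long}
If $n\ge z_r+2m$ and $m+2$ divides $n+2r+1$, then the Coxeter element on $\calc_n^d$ described above has an orbit of size $(m+2)\lcm(N_1,\dots,N_r)$. Consequently, for each fixed $d\ge2$ and odd $n\to\infty$, some Coxeter element on $\calc_n^d$ has an orbit of size
\[
\exp\left((1+o(1))\sqrt{\frac{n\log n}{d+1}}\right).
\]
\end{theorem}

\begin{proof}
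Call a gap of length $m+2$ \emph{normal}. We consider sets whose gaps are all normal except for $r$ \emph{tokens}, one for each pair of consecutive walls, occurring in order from left to right. A token has one of three forms. The form $\mathsf R(y)$ is two consecutive gaps of length $m+1$ starting at $y$. The forms $\mathsf W(y)$ and $\mathsf T(y)$ are single gaps starting at $y$, of lengths $2m+2$ and $m$, respectively.

Fix consecutive walls $z$ and $z'=z+(N+2)m-1$, and put $y_j=z+jm-1$. We claim that their token runs through the following cycle of $N(m+2)$ distinct states, whatever stages of their own cycles the other tokens are in:
\begin{gather*}
\mathsf R(z)\to\mathsf R(z+1)\to\dots\to\mathsf R(y_N-1)\to\mathsf W(y_N),\\
\mathsf W(y_j)\to\mathsf T(y_j+1)\to\mathsf W(y_{j-1})\quad(j=N,\dots,1),\qquad\mathsf W(y_0)\to\mathsf R(z).
\end{gather*}
All these states lie in $[z-1,z'+2]$, and there is no special vertex strictly between $z+1$ and $z'-d=z+(N+1)m$.

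By Lemma~\ref{lem:gaps}, the start of each gap advances by $1$, except in lines 3 and 4, where it disappears. The gaps of a state $\mathsf R$ use line 2, except that the second gap of $\mathsf R(y_N-1)$ uses line 3. In that case the two gaps merge into $\mathsf W(y_N)$. For $j\ge1$, the state $\mathsf W(y_j)$ uses line 5 and splits into $\mathsf T(y_j+1)$ and a normal gap. The state $\mathsf T(y_j+1)$ uses line 4 and merges with the preceding gap. That gap is normal, since it ends at $z+jm\ge z+3$, while earlier tokens end by $z+2$. The result is $\mathsf W(y_{j-1})$. Finally, $\mathsf W(y_0)$ uses line 6 and becomes $\mathsf R(z)$. All other gaps stay normal. This proves the claim.

Start from the set $Y_0$ with tokens $\mathsf R(x_1),\dots,\mathsf R(x_r)$, where $x_1=z_0$ and
\[
z_i\le x_{i+1}\le z_i+m+1,\qquad x_{i+1}\equiv x_i+2m+2\pmod{m+2}.
\]
These states belong to the cycles because $m+1\le N_im-2$. They do not overlap, because $x_{i+1}-(x_i+2m+2)$ is a multiple of $m+2$ that is at least $-1$. We obtain sets $Y_0,Y_1,\dots$, each following the one before. The set $Y_t$ agrees with $z_0+t+(m+2)\zz$ on $(-\infty,z_0-1]$ and with $z_0+t-2r+(m+2)\zz$ on $[z_r+2,\infty)$. The hypotheses on $n$ now give
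\[
x+n\in Y_t\iff x\in Y_{t+1}\qquad(|x|\le d).
\]
Hence the sets $I_t=Y_t\cap[1,n]$ satisfy \eqref{eq:follow} in the altered graph on $\zz_n=\{1,\dots,n\}$. That rule always produces an independent set, and on independent sets it is toggling in the order $1,\dots,n$. So $I_1,I_2,\dots$ traverses an orbit. Since $I_t$ and the list of token states determine each other, the orbit has size $\lcm_i\big(N_i(m+2)\big)$.

For the last statement, let the $N_i$ be the first $r$ primes. When $n$ is odd, the divisibility condition holds for at least one of any $m+2$ consecutive values of $r$. Take $r$ as large as both hypotheses allow. The prime number theorem gives $n\sim\frac12mr^2\log r$ and $\log(N_1\cdots N_r)\sim r\log r\sim\sqrt{n\log n/m}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For cycles, Theorems~\ref{thm:main} and~\ref{thm:periods} determine the orbits and the sum vector periods with no hypothesis on the toggle order. For $d\ge2$, two questions remain. First, Proposition~\ref{prop:alld} leaves out the periods $\lambda$ for which $n/\lambda$ is bounded in terms of $d$. Proposition~\ref{prop:fourier} decides each instance, but we have no closed form. Second, Theorem~\ref{thm:long} shows that some uncoiled orders have long orbits, but it does not characterize them. We do not know whether a Coxeter element on $\calc_n^2$ can have an exponentially long orbit.

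\end{document}
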